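\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\E{{\bf E}}
\def\P{{\bf P}}
\def\Var{{\rm Var}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\ep{\varepsilon}
\def\cD{{\mathcal D}}
\def\cJ{{\mathcal J}}
\newenvironment{stm}[1]{\par\vskip3mm{\bf #1.}\ \itshape}{\par\vskip3mm}

\begin{document}

\title[Optimal entropic stability in Cram\'er's theorem]
{OPTIMAL ENTROPIC STABILITY IN CRAM\'ER'S THEOREM \\
FOR REGULARIZED DISTRIBUTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two independent random variables are regularized by Gaussian noise of
variance $\sigma^2$, and their sum is within entropic distance $\ep$ of
the normal law. We determine the largest possible entropic distance of
a summand, up to absolute constants and in the whole range of $\sigma$
and $\ep$. For small noise, and whenever it tends to zero, this quantity
is equivalent to $\frac{2}{81}\log^2(1/\sigma)/(\sigma^2\log(1/\ep))$.
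The same problem is solved for the Fisher information distance.
\end{abstract}

\maketitle


\section{{\bf Introduction}}

By Cram\'er's theorem [Cr], a sum $X+Y$ of independent random variables
can be normal only when both summands are normal. The theorem is stable
in weak metrics, but at a slow rate: an error $\ep$ for the sum allows
errors of order roughly $1/\sqrt{\log(1/\ep)}$ for the summands.
Quantitative results for the Kolmogorov distance begin with Sapogov [Sa],
see also [M], [Se]. The exact order for the L\'evy distance is due to
Chistyakov and Golinskii [C-G].

For a random variable $X$ with density $p$ and finite variance, the
entropic distance to the normal is
$$
D(X)=\frac12\log\big(2\pi e\,\Var(X)\big)-h(X),\qquad
h(X)=-\int_{-\infty}^\infty p\log p\,dx .
$$
Kac asked whether Cram\'er's theorem is stable in this distance (cf. [MK]).
Bobkov, Chistyakov and G\"otze showed that it is not [B-C-G1], and that
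stability is restored for the regularized random variables
$$
X_\sigma=X+\sigma Z,\qquad Y_\sigma=Y+\sigma Z'\qquad (0<\sigma\le1).
$$
Here $Z,Z'$ are standard normal, and $X,Y,Z,Z'$ are independent.
If $\Var(X+Y)=1$, the main theorem of [B-C-G3] states that
\begin{equation}
D(X_\sigma+Y_\sigma)\ge\exp\Big\{-\frac{C\log^7(2+1/D_*)}{D_*^2}\Big\},
\tag{1.1}
\end{equation}
where
$D_*=\sigma^2\big(\Var(X_\sigma)D(X_\sigma)+\Var(Y_\sigma)D(Y_\sigma)\big)$.
The best result known to us is in the sequel [B-C-G4]. It gives
\begin{equation}
D(X_\sigma+Y_\sigma)\le\ep\ \ \Rightarrow\ \
D(X_\sigma)\le\frac{C}{\sigma^6\log(1/\ep)},
\tag{1.2}
\end{equation}
provided that $\log(1/\ep)\ge C\sigma^{-6}\log(2/\sigma)$. An example in
the same paper shows that the order $1/\log(1/\ep)$ is correct when
$\sigma$ is fixed.

Since stability fails at $\sigma=0$, one would like to know how much
noise is needed, and what the true bound is as a function of both
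parameters. For $0<\sigma\le1$ and $0<\ep\le1/e$, put
$$
\cD(\sigma,\ep)=\sup\big\{D(X_\sigma):\ \Var(X+Y)=1,\ \
D(X_\sigma+Y_\sigma)\le\ep\big\},
$$
the supremum being over all independent $X,Y$. Throughout, we write
$$
L=\log\frac1\ep,\qquad
\rho=\frac{\log\big(2\min\{1/\sigma,\sqrt L\,\}\big)}{\sigma\sqrt L}.
$$
Our main result is the following.

\begin{stm}{Theorem 1.1}
There are absolute constants $c,C>0$ such that, for all $0<\sigma\le1$
and $0<\ep\le1/e$,
$$
\frac12\log(1+c\rho^2)\,\le\,\cD(\sigma,\ep)\,\le\,\frac12\log(1+C\rho^2).
$$
\end{stm}

So the factor $\sigma^{-6}$ in (1.2) may be replaced with
$\sigma^{-2}\log^2(2/\sigma)$, the restriction on $\ep$ may be dropped,
and no further improvement is possible. As $\ep\to0$, entropic stability
holds if and only if $\sigma\sqrt L/\log L\to\infty$, whereas (1.2)
requires $\sigma L^{1/6}\to\infty$. In the form of (1.1), we obtain:

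\begin{stm}{Corollary 1.2}
If $X,Y$ are independent, $\Var(X+Y)=1$ and $0<\sigma\le1$, then with
an absolute constant $C$
$$
D(X_\sigma+Y_\sigma)\ge
\exp\Big\{-\frac{C\log^2(2/\sigma)}{\sigma^2D(X_\sigma)}\Big\}
\quad\text{and}\quad
D(X_\sigma+Y_\sigma)\ge\exp\Big\{-\frac{C}{D_*}\Big\}.
$$
\end{stm}

For small noise, the best constant can be found as well, throughout
the region of stability.

\begin{stm}{Theorem 1.3}
If $\sigma\to0$ and $\rho\to0$, then
$$
\cD(\sigma,\ep)=\Big(\frac{2}{81}+o(1)\Big)\,
\frac{\log^2(1/\sigma)}{\sigma^2\log(1/\ep)}.
$$
\end{stm}

The supremum is asymptotically attained when $X$ is a rescaled Poisson
random variable of variance $2\sigma^2$. For a fixed $\sigma$ we do not
know the exact constant, and Theorem 1.1 gives it only up to an absolute
factor.

An analogue of (1.2), again with the factor $\sigma^{-6}$, is proved in
[B-C-G4] for the standardized Fisher information
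$$
J(X)=\Var(X)\,I(X)-1,\qquad I(X)=\int_{-\infty}^\infty\frac{p'^2}{p}\,dx .
$$
Define $\cJ(\sigma,\ep)$ like $\cD(\sigma,\ep)$, with $J$ replacing $D$ in
both places. Now a second term appears, and it moves the threshold of
stability to $\sigma$ of order $(\log L)^{3/2}/\sqrt L$.

\begin{stm}{Theorem 1.4}
For all $0<\sigma\le1$ and $0<\ep\le1/e$, with absolute constants $c,C>0$,
$$
c\,\Big(\rho^2+\sigma^{-2}e^{-C(\sigma^2L)^{1/3}}\Big)\le\cJ(\sigma,\ep)\le
C\,\Big(\rho^2+\sigma^{-2}e^{-c(\sigma^2L)^{1/3}}\Big).
$$
If $\sigma\to0$ and $\sigma^2L/\log^3(1/\sigma)\to\infty$, then
$\cJ(\sigma,\ep)=(\frac4{27}+o(1))\,\rho^2$.
\end{stm}

As in [Sa] and [B-C-G4], we truncate the summands in order to obtain
Laplace transforms without zeros in a large domain. The ridge property
of these transforms was used in the stability problem by Senatov [Se].
Cumulant bounds derived from it and from the absence of zeros are due to
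Michelen and Sahasrabudhe [M-S] and to Eremenko and Fryntov [E-F].
A version for a bounded disk, with a logarithmic loss, is due to Dinh,
Ghosh, Tran and Tran [D-G-T-T]. For Theorem 1.3 we need a bound of this
kind with the exact constant, and a zero-free domain of the largest
possible length.

The cumulant bounds are derived in Section 2 and applied to truncated
summands in Section~3. Section 4 contains the examples, and Theorem 1.1
is proved in Section 5. The long zero-free domain is constructed in
Section 6. Theorems 1.3 and 1.4 are proved in Sections 7 and 8. General
facts about $D$ and $J$ are collected in two appendices.

We denote by $\varphi$ the standard normal density, and put $N=\sqrt L$.
The letters $c,C$ stand for positive constants which may change from line
to line. They are absolute unless we say otherwise.


\section{{\bf Ridge property and bounds on cumulants}}

The second inequality of the next lemma is of the type found in [M-S],
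[E-F], [D-G-T-T]. In the first one, the factor $a$ is exact, as is seen
from $F(z)=a^2e^{a(z-1)}$ with $a$ replaced by $a-3\log a$ in the
coefficient of $z$, and $a\to\infty$.

\begin{stm}{Lemma 2.1}
Let $a\ge2\pi$. Suppose that $F(x+iy)$ is analytic on the rectangle
$|x|\le1$, $|y|\le2\pi/a$, is real for $y=0$, and satisfies there
$$
|F|\le A,\qquad \Re F(x+iy)\le F(x).
$$
Then, with $V=F''(0)+CAa^3e^{-a}$,
$$
|F'''(0)|\le aV,\qquad \max_{|w|\le1/a}|F''(w)|\le CV .
$$
\end{stm}

{\bf Proof.} Put $b=\pi/a$ and $k(z)=\frac{a^2}{4\pi}\cosh^{-2}(az/2)$.
Let $H$ be analytic on the rectangle $|x|\le r$, $|y|\le b$, real on the
real axis, and bounded by $M$. If $|\Re w|\le r-1/a$ and $|\Im w|\le1/a$,
then
\begin{equation}
\Big|H'(w)-\int_{-r}^rk(x-w)\,\Im H(x+ib)\,dx\Big|
\le CMa\,e^{-a(r-|\Re w|)}.
\tag{2.1}
\end{equation}
To see this, integrate $\frac{a^2}{4}H(z)\sinh^{-2}(a(z-w)/2)$ over the
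boundary of the rectangle. The only pole inside is $w$, with residue
$H'(w)$. On the horizontal sides the integrand equals
$-\pi k(x-w)H(x\pm ib)$, and these sides give $2\pi i$ times the integral
in (2.1). The vertical sides have length $2b$, and on them we use
$|\sinh\zeta|\ge ce^{|\Re\zeta|}$ for $|\Re\zeta|\ge1/2$.

First take $H(z)=\frac1{2i}(F(z+ib)-F(z-ib))$, $r=1$, $M=A$. Since
$$
2\,\Im H(x+ib)=F(x)-\Re F(x+2ib)\ge0,
$$
the inequality (2.1) at real points gives
\begin{equation}
m(x):=\Im F'(x+ib)=H'(x)\ge-CAa\,e^{-a(1-|x|)},\qquad |x|\le1-1/a .
\tag{2.2}
\end{equation}
Next take $H=F'$ and $r=1-1/a$. By Cauchy's inequality we may take $M=Aa$.
Hence
\begin{equation}
F''(w)=\int_{-r}^rk(x-w)\,m(x)\,dx+e(w),\qquad |w|\le1/a,
\tag{2.3}
\end{equation}
where $e$ is analytic and $|e(w)|\le CAa^2e^{-a}$. In particular,
$|e'(0)|\le CAa^3e^{-a}$.

By (2.2) and the bound $k(x)\le a^2e^{-a|x|}$, the negative part of $km$
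has integral at most $CAa^3e^{-a}$. So (2.3) with $w=0$ yields
$$
\int_{-r}^rk(x)\,|m(x)|\,dx\le F''(0)+CAa^3e^{-a}.
$$
Both assertions now follow from (2.3), because $|k'(x)|\le ak(x)$ and
$|k(x-w)|\le Ck(x)$ for real $x$ and $|w|\le1/a$. \qed

\vskip2mm
Let us apply the lemma to Laplace transforms. Fix $\theta,\eta\in(0,1]$.
Let $|W|\le R$, and suppose that
\begin{equation}
\E\,e^{zW}\ne0\qquad\text{for}\quad
|\Re z|\le(\theta+\eta)R,\quad |\Im z|\le2\eta R .
\tag{2.4}
\end{equation}
On this rectangle, $K(z)=\log\E\,e^{zW}$ is analytic, $K(0)=0$, and
$\Re K(z)\le K(\Re z)\le2R^2$. By the Borel--Carath\'eodory inequality,
transferred to the rectangle by a conformal map,
$|K(z)|\le C(\theta,\eta)R^2$ for $|\Re z|\le\theta R$, $|\Im z|\le\eta R$.
Taking $F(z)=K(\theta Rz)/(\theta R)^2$, we obtain:

\begin{stm}{Proposition 2.2}
If $|W|\le R$ and $(2.4)$ holds, then for every $a\ge2\pi/\eta$
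$$
|K'''(0)|\le\frac{a}{\theta R}\,\big(\Var(W)+Ca^3e^{-a}\big),\qquad
\max_{|z|\le\theta R/a}|K''(z)|\le C\big(\Var(W)+a^3e^{-a}\big),
$$
where $C$ depends only on $\theta$ and $\eta$.
\end{stm}


\section{{\bf Entropic distance and the third cumulant}}

All upper bounds will be proved for independent $X,Y$ such that
\begin{equation}
\E X=\E Y=0,\qquad \Var(X+Y)=1,\qquad D(X+Y)\le e^{-L}\quad(L\ge1).
\tag{3.1}
\end{equation}
This is sufficient. Indeed, let $X,Y$ be as in the definition of
$\cD(\sigma,\ep)$, center them, and put $b=\sqrt{1+2\sigma^2}$. Then the
pair $X/b$, $(Y+\sigma Z+\sigma Z')/b$ satisfies (3.1), and $X_\sigma/b$
is the regularization of $X/b$ with parameter $\sigma/b$. The distances
$D$ and $J$ are scale invariant. The factor $b\in[1,\sqrt3\,]$ affects
only the absolute constants in our bounds, and it tends to 1 as
$\sigma\to0$. Since $D\le J$, the same reduction applies to $\cJ$.

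Assume (3.1), and put $S=X+Y$, $v^2=\Var(X)$. Let $X^*,Y^*$ be independent
and distributed as $X,Y$ conditioned on $|X|\le N$ and $|Y|\le N$,
respectively. The following step is standard, cf. [Sa], [B-C-G4].

\begin{stm}{Lemma 3.1}
If $L$ exceeds an absolute constant, then $\E\,e^{zX^*}\ne0$ for
$|z|\le N/10$, and
$$
\P\{|X|>N\}+|\E X^*|+|\Var(X^*)-v^2|\le e^{-L/10}.
$$
\end{stm}

{\bf Proof.} Since $\P\{|Y|\le2\}\ge3/4$, we have
\begin{equation}
\P\{|X|>x\}\le\tfrac43\,\P\{|S|>x-2\},
\tag{3.2}
\end{equation}
and likewise for $Y$. By Pinsker's inequality, the laws of $S$ and $Z$
are within $Ce^{-L/2}$ in total variation. Hence $\P\{|X|>N\}$ and
$\P\{|Y|>N\}$ are at most $e^{-0.4L}$, and the law of $X^*+Y^*$ is within
$Ce^{-0.4L}$ of the law of $Z$. As $|X^*+Y^*|\le2N$, for $|z|\le N/10$ we get
$$
\big|\E\,e^{zX^*}\,\E\,e^{zY^*}-e^{z^2/2}\big|\le
Ce^{-0.4L}e^{0.2L}+\int_{|x|>2N}e^{N|x|/10}\varphi(x)\,dx\le Ce^{-0.2L}.
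$$
On the other hand, $|e^{z^2/2}|\ge e^{-L/200}$. So there are no zeros,
and the logarithm of the product differs from $z^2/2$ by at most
$Ce^{-0.19L}$. By Cauchy's inequality,
$$
|\Var(X^*)+\Var(Y^*)-1|\le Ce^{-0.19L}.
$$
Also $\Var(X^*)\le\Var(X)/\P\{|X|\le N\}\le\Var(X)+Ce^{-0.4L}$, and
likewise for $Y$. Together these bounds give
$|\Var(X^*)-v^2|\le Ce^{-0.19L}$. Finally,
$|\E X^*|\le2\,|\E X1_{\{|X|>N\}}|\le2e^{-0.2L}$. \qed

\vskip2mm
Denote by $\kappa$ the third cumulant of $X^*$. Given $0<\sigma\le1$, put
\begin{equation}
B=\sqrt{v^2+\sigma^2},\qquad T=\frac{c_0N}{\log(4/B)},
\tag{3.3}
\end{equation}
where $c_0\le1/6000$ is a small absolute constant. Note that
$\log(4/B)>1$, and that $T$ increases with $\sigma$.

Suppose that $\sigma T\ge1$. Then $B^2\ge1/L$ and $L\ge c_0^{-2}$, so
$L$ is as large as we wish. By Lemma~3.1, Proposition 2.2 applies to $X^*$
with $R=N$, $\theta=\eta=1/30$ and $a=200\log(4/B)$. It shows that
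$K_*(z)=\log\E\,e^{zX^*}$ satisfies $|K_*''|\le CB^2$ in the disk
$|z|\le T$. The function
$$
K(z)=K_*(z)-z\,\E X^*+\frac{z^2}2\,\big(v^2-\Var(X^*)\big)
$$
obeys the same bound, and $K(0)=K'(0)=0$, $K''(0)=v^2$, $K'''(0)=\kappa$.
Moreover, for real $|t|\le T$, Lemma 3.1 gives
$$
\big|\E\,e^{itX}-e^{K(it)}\big|\le CLe^{-L/10}\le L^{-2}\le(BT)^{-4}.
$$
These are the hypotheses of Proposition A.2.2. Estimating $\kappa$ by
Cauchy's inequality, we get:

\begin{stm}{Proposition 3.2}
Assume $(3.1)$. If $\sigma T\ge1$, then $|\kappa|\le CB^2/T$ and
$$
\Big|D(X_\sigma)-\frac{\kappa^2}{12B^6}\Big|\le
C\,\Big((BT)^{-5/2}+e^{-c\sigma^2T^2}\Big).
$$
\end{stm}

For instance, when the variances of $X$ and $Y$ are equal, this gives
$D(X_\sigma)\le C(L^{-1}+e^{-c\sigma^2L})$ for $\sigma^2L\ge C$.
So in that case the rate $1/L$ holds with an absolute constant, as soon
as $\sigma^2\ge C\log(2L)/L$.


\section{{\bf Poisson components of almost normal laws}}

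Given $v,d>0$, let $\Pi$ be a Poisson random variable with mean
$\lambda=v^2/d^2$, and put
$$
X(v,d)=d\,(\Pi-\lambda).
$$
This is a lattice random variable with step $d$, variance $v^2$ and third
cumulant $dv^2$. We divide the normal law by its distribution, and remove
the far tail of the resulting signed density. Examples based on signed
factors have a long history in this subject, cf. [M], [C-G].

\begin{stm}{Proposition 4.1}
For every $\theta\in(0,1)$ there are $v_\theta\in(0,1/4]$ and $L_\theta$
with the following property. If
$$
L\ge L_\theta,\qquad 0<v\le v_\theta,\qquad
0<d\le\theta\sqrt{2/L}\,\log(1/v),
$$
then for $X=X(v,d)$ there is an independent $Y$ such that $\Var(X+Y)=1$
and, for all $\sigma>0$,
$$
D(X_\sigma+Y_\sigma)\le J(X_\sigma+Y_\sigma)\le e^{-L}.
$$
\end{stm}

{\bf Proof.} Suppose first that $v^2e^{dR}\le\beta\le1/2$, where $R$ is
large. Put
$$
\Psi(z)=\frac{z^2}2-\lambda\,(e^{dz}-1-dz),\qquad
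q(y)=\frac1{2\pi}\int_{-\infty}^\infty e^{\Psi(t+is)-(t+is)y}\,ds .
$$
The integral does not depend on the real number $t$. So $q$ is real,
decays faster than any exponential, and has Laplace transform $e^{\Psi}$.
Hence $\int q=1$ and $\E\,q(x-X)=\varphi(x)$.

For $\Re z\le R$ we have $|\Psi''(z)-1|=v^2|e^{dz}|\le\beta$. Therefore,
for $t\le R$,
$$
\Psi(t+is)=\Psi(t)+is\Psi'(t)-s^2/2+\omega(s),\qquad
|\omega(s)|\le\beta s^2/2 .
$$
Put $y_0=\Psi'(R)\in(0,R]$. If $y\le y_0$, we may choose $t\le R$ with
$\Psi'(t)=y$. Since
$$
\Big|\int_{-\infty}^\infty e^{-s^2/2}\,(e^{\omega(s)}-1)\,ds\Big|\le
\sqrt{2\pi}\,\big((1-\beta)^{-1/2}-1\big)<\sqrt{2\pi},
$$
it follows that $q(y)>0$. If $y>y_0$, we choose $t=R$. As
$Ry_0-\Psi(R)=\int_0^Rt\Psi''(t)\,dt$, we get
$$
|q(y)|\le\delta\,e^{-R(y-y_0)},\qquad \delta=e^{-(1-\beta)R^2/2}.
$$

Let $Y_0$ be independent of $X$, with density $m^{-1}q\,1_{(-\infty,y_0]}$,
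where $m=1+O(\delta)$ is the normalizing constant. Then $X+Y_0$ has
density $p=(\varphi-r)/m$, where $r(x)=\E\,q(x-X)1_{\{x-X>y_0\}}$ satisfies
$|r|\le1$ and $\int(1+x^2)|r|\,dx\le CR^2\delta$. Consequently,
$\Var(X+Y_0)=1+O(R^2\delta)$, and
\begin{align*}
D(X+Y_0)\le\int p\log\frac p\varphi
&\le-\log m+\frac1m\int(\varphi+|r|)\log\Big(1+\frac{|r|}\varphi\Big)\\
&\le-\log m+\frac1m\int|r|\,\Big(1+\log\Big(1+\frac1\varphi\Big)\Big)
\le CR^2\delta .
\end{align*}

Now choose $\beta\le1/2$ so that $\theta'=\theta\,\frac{1+\beta}{1-\beta}<1$,
and put $R=\sqrt{2L}/(1-\beta)$. The construction applies to $(1+\beta)X$
in place of $X$, because
$$
(1+\beta)^2v^2e^{(1+\beta)dR}\le4v^{2-2\theta'}\le\beta
$$
for small $v$. Here $\delta=e^{-L/(1-\beta)}$, so $R^2\delta=o(e^{-L})$.
Add to $Y_0$ an independent normal random variable which brings the
variance of the whole sum to $(1+\beta)^2$. Its variance is at least
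$\beta$ for large $L$. By Proposition A.1.1\,$c)$, the standardized Fisher
information of the new sum is at most $C\beta^{-1}R^2\delta\le e^{-L}$.
It remains to divide by $1+\beta$ and to use Proposition A.1.1\,$a)$. \qed

\begin{stm}{Lemma 4.2}
Let $X=X(v,d)$, $\sigma>0$ and $B^2=v^2+\sigma^2$.

$a)$ If $d\le\sigma$, then
$\big|D(X_\sigma)-\frac{d^2v^4}{12B^6}\big|\le C(d/\sigma)^{5/2}$.

$b)$ If $v=d$, then $D(X_\sigma)\ge\log(d/\sigma)-C$.

$c)$ In all cases,
$J(X_\sigma)+1\ge v^2\sigma^{-2}\exp\{-(1+2\pi\sigma/d)^2\}$.
\end{stm}

{\bf Proof.} For $a)$, apply Proposition A.2.2 with
$K(z)=\lambda(e^{dz}-1-dz)$, $T=1/d$ and $A=e$.

For $b)$, use $\Var(X_\sigma)\ge d^2$ and $h(X_\sigma)\le H(\Pi)+h(\sigma Z)$,
where $H(\Pi)$ is the discrete entropy of the Poisson law with mean 1.

For $c)$, let $t$ be the smallest multiple of $2\pi/d$ with $t\ge1/\sigma$,
so that $\sigma t\le1+2\pi\sigma/d$ and $|\E\,e^{itX}|=1$. If $p$ is the
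density of $X_\sigma$, then
$te^{-\sigma^2t^2/2}=|\int e^{itx}p'(x)\,dx|\le I(X_\sigma)^{1/2}$. \qed


\section{{\bf Proof of Theorem 1.1}}

{\bf The upper bound.} Assume (3.1) and keep the notation (3.3).
We claim that
\begin{equation}
e^{2D(X_\sigma)}-1\le\frac{C}{(\sigma T)^2}
=\frac{C'\log^2(4/B)}{\sigma^2L},\qquad 0<\sigma\le1 .
\tag{5.1}
\end{equation}
If $\sigma T\ge1$, Proposition 3.2 gives $D(X_\sigma)\le C(\sigma T)^{-2}\le C$,
and (5.1) follows. If $\sigma T<1\le T$, the previous case applies to the
parameter $\tau=1/T\in(\sigma,1]$ and gives $D(X_\tau)\le C$. Then
$D(X_\sigma)\le C+\log\frac1{\sigma T}$ by Proposition A.1.1\,$b)$.
If $T<1$, we use the bound $e^{2D(X_\sigma)}-1\le\sigma^{-2}$ of
Proposition A.1.1\,$a)$.

For $\sigma\ge1/N$, the right-hand side of (5.1) is at most $C\rho^2$,
since $B\ge\sigma$. For $\sigma<1/N$, apply this bound with the parameter
$1/N$, and use Proposition A.1.1\,$b)$ once more:
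$$
e^{2D(X_\sigma)}\le\frac{1+C\log^2(2N)}{\sigma^2L}\le C'\rho^2 .
$$

{\bf The lower bound.} We use Proposition 4.1 with $\theta=1/\sqrt2$ and
write $v_0=v_\theta$. Its conditions become
\begin{equation}
v\le v_0,\qquad d\le N^{-1}\log(1/v).
\tag{5.2}
\end{equation}
We may assume that $L\ge L_\theta$, since $\cD$ is monotone in $\ep$, and
$\rho$ varies by a bounded factor when $1\le L\le L_\theta$.

First take $v=v_0\sigma$ and $d=\sigma\min\{\rho,r_0\}$, with a small
absolute constant $r_0$. Then (5.2) holds, and Lemma 4.2\,$a)$ gives
$D(X_\sigma)\ge c\min\{\rho^2,1\}$.

Next take $v=d=v_0\log(2N)/(2N)$. Then $v\le v_0/\sqrt{2N}$, so (5.2)
holds again. Lemma 4.2\,$b)$ gives $e^{2D(X_\sigma)}\ge c\rho^2$.

Using the second example when $c\rho^2\ge2$ and the first one otherwise,
we get $e^{2\cD(\sigma,\ep)}-1\ge c'\rho^2$. \qed

\vskip2mm
{\bf Proof of Corollary 1.2.} Let $D(X_\sigma+Y_\sigma)\le e^{-L}$ with
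$L\ge1$. By (5.1), we have $\sigma^2D(X_\sigma)\le C\log^2(2/\sigma)/L$.
Since $B\log(4/B)$ is bounded, (5.1) and the same inequality for $Y$ also
give $D_*\le C/L$. Solving for $L$ proves both assertions when
$D(X_\sigma+Y_\sigma)\le1/e$. In the remaining case they hold for large
$C$, because $\sigma^2D(X_\sigma)$ and $D_*$ are bounded by absolute
constants. \qed


\section{{\bf Laplace transforms without zeros in a long rectangle}}

By Proposition 2.2, the constant in the bound for $\kappa$ is determined
by the length of the zero-free domain along the real axis. The hypothesis
(3.1) controls the density of $S$ up to the level $\sqrt{2L}$. To reach
this level, the two summands have to be truncated at points adapted
to their distributions.

\begin{stm}{Proposition 6.1}
Let $(X_n,Y_n)$ satisfy $(3.1)$ with $L_n\to\infty$, and put
$R_n=\sqrt{2L_n}$. Given $\theta\in(0,1)$, there exist $\eta>0$ and an
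interval $\Delta\subset[-1,1]$ containing $0$ in its interior such that,
along a subsequence,
$$
\E\,e^{zX_n}1_{\{X_n/R_n\in\Delta\}}\ne0\qquad\text{for}\quad
|\Re z|\le\theta R_n,\quad|\Im z|\le\eta R_n .
$$
\end{stm}

{\bf Proof.} We omit the index $n$, which is assumed to be large.
Constants may depend on $\theta$ and on the sequence. The density $p$ of
$S$ satisfies $\int(\sqrt p-\sqrt\varphi)^2\le D(S)\le e^{-R^2/2}$.
Hence, for all Borel sets $A$,
\begin{equation}
\big|\P\{S\in A\}^{1/2}-\P\{Z\in A\}^{1/2}\big|\le e^{-R^2/4}.
\tag{6.1}
\end{equation}
Together with (3.2), this gives, for a fixed $0<u\le1$,
\begin{equation}
\P\{|X|>uR\}+\P\{|Y|>uR\}\le e^{-R^2(u^2/2-o(1))}.
\tag{6.2}
\end{equation}
Also, the integral of $(\sqrt{p/\varphi}-1)^2$ over $[-uR,uR]$ is at most
$\sqrt{2\pi}\,e^{-(1-u^2)R^2/2}$. So, for a fixed $u<1$, the
Cauchy--Schwarz inequality gives
\begin{equation}
\int_{-uR}^{uR}\Big|\frac{p(s)}{\varphi(s)}-1\Big|\,ds\le e^{-cR^2},
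\qquad c=c(u)>0 .
\tag{6.3}
\end{equation}

{\it Step 1. Rate functions.} We use a standard construction from the
theory of large deviations, cf. [D-Z], Section 4.1. Pass to a subsequence
along which $-R^{-2}\log\P\{X/R\in O\}$ has a limit in $[0,\infty]$ for
every open interval $O$ with rational endpoints. Let $U(x)$ be the
supremum of these limits over all $O\ni x$. Define $V(y)$ in the same way
for $Y$. Both functions are lower semicontinuous, and $U(0)=V(0)=0$ by
Chebyshev's inequality.

Put $\xi=(X/R,Y/R)$. For an open set $G\ni(x,y)$, a compact set $F$ and
a real $t$, we have
\begin{align}
\liminf R^{-2}\log\P\{\xi\in G\}&\ge-U(x)-V(y),\tag{6.4}\\
\limsup R^{-2}\log\E\,e^{tRS}1_{\{\xi\in F\}}
&\le\max_{(x,y)\in F}\big(t(x+y)-U(x)-V(y)\big).\tag{6.5}
\end{align}
Both follow from independence, by placing a rational box inside $G$ and
by covering $F$ with finitely many small rational boxes. From (6.1) and
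(6.4),
\begin{equation}
U(x)+V(y)\ge\tfrac12\min\{(x+y)^2,1\}\qquad\text{for all}\ x,y .
\tag{6.6}
\end{equation}

For $|s|<1$, call $(x,y)$ a {\it contact point of level} $s$ if $x+y=s$
and $U(x)+V(y)=s^2/2$. Such a point exists for every $s$. Indeed, let
$F_r=\{(x,y)\in[-1,1]^2:|x+y-s|\le r\}$, $r>0$. By (6.1) and (6.2),
$\P\{\xi\in F_r\}\ge e^{-R^2(s^2/2+o(1))}$. So (6.5) with $t=0$ gives
$\min_{F_r}(U+V)\le s^2/2$, and we may let $r\to0$.

A contact point of level $s\ge0$ has $x,y\ge0$. For if $y<0$, then $x>s$,
and (6.6) at the point $(x,0)$ gives $U(x)>s^2/2$. The case $x<0$ is
symmetric.

If $(x,y)$ and $(x',y')$ are contact points, we may add the inequalities
(6.6) at $(x,y')$ and $(x',y)$. This exchange argument, familiar from
optimal transport, shows that
\begin{equation}
(x-x')(y-y')\ge0,\qquad\text{provided that}\quad|x+y'|\le1,\ \ |x'+y|\le1 .
\tag{6.7}
\end{equation}

{\it Step 2. Choice of the truncation.} Take an integer $m\ge5$ such that
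$\delta=1/m$ satisfies $1-4\delta\ge\theta$. Choose contact points
$(x_k,y_k)$ of level $k\delta$, $0\le k<m$, with $(x_0,y_0)=(0,0)$.
We claim that, for $0\le k\le m-2$, every contact point $(x,y)$ with level
in $[k\delta,(k+1)\delta]$ satisfies
\begin{equation}
x_k\le x\le x_k+\delta,\qquad y_k\le y\le y_k+\delta .
\tag{6.8}
\end{equation}
The upper bounds follow from the lower ones, which we already know for
$k=0$. Let $k\ge1$, and assume the claim for smaller indices. Then $x_j$
and $y_j$ are non-decreasing for $j\le k$, with increments at most
$\delta$. Suppose that $y<y_k$, so that $x>x_k$. Since $y\ge0$, we have
$y_{j-1}\le y<y_j$ for some $1\le j\le k$. Then
$$
0\le x+y_j\le x+y+\delta\le1,\qquad 0\le x_j+y\le1,\qquad
(x-x_j)(y-y_j)<0,
$$
which contradicts (6.7). The case $x<x_k$ is symmetric, and (6.8) follows.

Put $x^+=x_{m-5}+2\delta$ and $y^+=y_{m-5}+2\delta$, so that
$x^++y^+=1-\delta$. Define $x^-,y^-<0$ in the same way from the negative
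levels. By (6.8), the box $Q=[x^-,x^+]\times[y^-,y^+]$ contains in its
interior all contact points with level in $[-\theta,\theta]$. Moreover,
$|x+y|\le1-\delta$ on $Q$. We take $\Delta=[x^-,x^+]$.

{\it Step 3. Absence of zeros.} Let $\Re z=tR$ with $|t|\le\theta$.
Consider the compact set
$$
F=\big\{(x,y)\in[-1,1]^2:\ |x+y|\le1-\delta\big\}\setminus{\rm int}\,Q .
$$
On $F\times[-\theta,\theta]$ the lower semicontinuous function
$$
\frac{t^2}2-t(x+y)+U(x)+V(y)=
\frac{(t-x-y)^2}2+\Big(U(x)+V(y)-\frac{(x+y)^2}2\Big)
$$
is positive, since by (6.6) it could vanish only at a contact point of
level $t$. So it is bounded away from zero, and (6.5) gives
$$
\E\,e^{tRS}1_{\{\xi\in F\}}\le e^{R^2(t^2/2-c)}.
$$
This holds uniformly in $t$, since $|S|\le R$ on the event, so that a
finite net of values of $t$ suffices. By (6.2), the event
$\{|S|\le(1-\delta)R,\ \max(|X|,|Y|)>R\}$ contributes to $\E\,e^{tRS}$
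at most
$$
e^{R^2(|t|(1-\delta)-1/2+o(1))}\le e^{R^2(t^2/2-c)}.
$$
Finally, $|e^{zs}|\varphi(s)=e^{t^2R^2/2}\varphi(s-tR)$. Hence, by (6.3),
$$
\big|\E\,e^{zS}1_{\{|S|\le(1-\delta)R\}}-e^{z^2/2}\big|\le
e^{t^2R^2/2}\,\big(e^{-cR^2}+\P\{|Z|>3\delta R\}\big).
$$
The three estimates together show that, with some $c_1>0$,
$$
\big|\E\,e^{zS}1_{\{\xi\in Q\}}-e^{z^2/2}\big|\le e^{R^2(t^2/2-c_1)}.
$$
The right-hand side is smaller than $|e^{z^2/2}|$ when
$|\Im z|\le\sqrt{c_1}\,R$. For such $z$, the expectation
$\E\,e^{zS}1_{\{\xi\in Q\}}$ does not vanish. By independence,
$\E\,e^{zX}1_{\{X/R\in\Delta\}}$ is a factor of it. \qed


\section{{\bf Proof of Theorem 1.3}}

If $\sigma\to0$ and $\rho\to0$, then $\sigma N\to\infty$ and
$\rho\sim\log(1/\sigma)/(\sigma N)$. So we have to show that
$\cD(\sigma,\ep)/\rho^2\to2/81$.

\begin{stm}{Lemma 7.1}
For any sequence of pairs satisfying $(3.1)$ and of parameters with
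$\sigma\to0$ and $\rho\to0$, we have
$$
\limsup\frac{\kappa^2}{B^6\rho^2}\le\frac8{27}.
$$
\end{stm}

{\bf Proof.} Pass to a subsequence realizing the upper limit, and fix
$\theta\in(0,1)$. Apply Proposition 6.1 with $(1+\theta)/2$ in place of
$\theta$, and let $W$ be $X$ conditioned on $X/R\in\Delta$, where
$R=\sqrt{2L}$. Along a further subsequence, (2.4) holds with some fixed
$\eta>0$.

Both $W$ and $X^*$ are bounded by $R$. By (6.2) and Lemma 3.1, their laws
are within $e^{-cL}$ in total variation, where $c>0$ may depend on
$\Delta$. Hence the variance and the third cumulant of $W$ differ from
$v^2$ and $\kappa$ by quantities exponentially small in $L$. These are
$o(\sigma^2/R)$, since $\sigma^2\ge1/L$. Now use Proposition 2.2 with
$a=\frac2\theta\log\frac1\sigma$, for which $a^3e^{-a}=o(\sigma^2)$:
$$
|\kappa|\le\frac{2\log(1/\sigma)}{\theta^2\sqrt{2L}}\,\big(v^2+o(\sigma^2)\big)
\le\frac{\sqrt2}{\theta^2}\,\rho\sigma\,\big(v^2+o(\sigma^2)\big).
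$$
We have $\sigma^2v^4/(v^2+\sigma^2)^3\le4/27$, with equality at
$v^2=2\sigma^2$. So the upper limit is at most $8/(27\theta^4)$, and it
remains to let $\theta\to1$. \qed

\vskip2mm
Since $BT\ge\sigma T\ge c/\rho\to\infty$, Proposition 3.2 and Lemma 7.1 give
$$
D(X_\sigma)=\frac{\kappa^2}{12B^6}+O(\rho^{5/2})\le
\Big(\frac2{81}+o(1)\Big)\rho^2 .
$$
For the lower bound, fix $\theta\in(0,1)$ and apply Proposition 4.1 with
\begin{equation}
v^2=2\sigma^2,\qquad
d=\theta\sqrt{2/L}\,\log(1/v)\sim\sqrt2\,\theta\rho\sigma .
\tag{7.1}
\end{equation}
Then $d^2v^4/B^6\sim\frac8{27}\theta^2\rho^2$, and Lemma 4.2\,$a)$ gives
$D(X_\sigma)\sim\frac2{81}\theta^2\rho^2$. Letting $\theta\to1$ completes
the proof. \qed


\section{{\bf The case of Fisher information}}

We now prove Theorem 1.4, by comparing the entropic distances at two
levels of noise. Put $s=\sigma^2L$.

\vskip2mm
{\bf The upper bounds.} Assume (3.1). If $s\le1$, the bound
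$J(X_\sigma)\le\sigma^{-2}$ suffices, so let $s>1$. Fix $\beta\in[1/2,1)$,
and let $B_1,T_1$ be the quantities (3.3) for the parameter
$\sigma_1=\beta\sigma$. Then $\beta B\le B_1\le B$ and
$\sigma_1T_1\ge c/\rho$. Writing $u=\log(4/B_1)$, for any given $c>0$ we have
\begin{equation}
B^2e^{-c\sigma_1^2T_1^2}\le64\exp\{-2u-c's/u^2\}\le64\,e^{-c''s^{1/3}}.
\tag{8.1}
\end{equation}
If $\sigma_1T_1<1$, the required estimate follows from (8.1) and
$J(X_\sigma)\le B^2/\sigma^2$.

If $\sigma_1T_1\ge1$, Proposition 3.2 applies at both levels $\sigma_1$
and $\sigma$, with the same $\kappa$. Put $\Lambda=\log(B^2/B_1^2)$.
Then $\Lambda\ge(1-\beta)\sigma^2/B^2$ and
$B_1^{-6}-B^{-6}\le3\Lambda B_1^{-6}$. By Proposition A.1.1\,$c)$ and (8.1),
\begin{align}
J(X_\sigma)&\le\frac2\Lambda\,\big(D(X_{\sigma_1})-D(X_\sigma)\big)
\le\frac{\kappa^2}{2B_1^6}+\frac{CB^2}{(1-\beta)\sigma^2}
\Big((B_1T_1)^{-5/2}+e^{-c\sigma_1^2T_1^2}\Big)\notag\\
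&\le\frac{\kappa^2}{2\beta^6B^6}+\frac C{1-\beta}
\Big((\sigma_1T_1)^{-5/2}+\sigma^{-2}e^{-c''s^{1/3}}\Big).
\tag{8.2}
\end{align}
Here $\kappa^2/B^6\le C\rho^2$ and
$(\sigma_1T_1)^{-5/2}\le(\sigma_1T_1)^{-2}\le C\rho^2$. With $\beta=1/2$
this is the general upper bound.

If $\sigma\to0$ and $s/\log^3(1/\sigma)\to\infty$, then $\rho\to0$, and the
last bracket in (8.2) is $o(\rho^2)$. Using Lemma 7.1 and letting
$\beta\to1$, we get $\limsup\cJ/\rho^2\le4/27$.

\vskip2mm
{\bf The lower bounds.} As in Section 5, we may assume that $L$ is large.
The two examples of that section are admissible for $\cJ$, and
$J\ge e^{2D}-1$. Hence $\cJ\ge c\rho^2\ge c'/s$.

Next put $u=\max\{s^{1/3},\log(1/v_0)\}$, $v=e^{-u}$ and $d=u/N$. Then (5.2)
holds, and $\sigma/d\le s^{1/6}$. By Lemma 4.2\,$c)$,
$\cJ+1\ge c\sigma^{-2}e^{-Cs^{1/3}}$. Multiplying by $e^{-s^{1/3}}$, we find
$$
c\sigma^{-2}e^{-(C+1)s^{1/3}}\le\cJ+e^{-s^{1/3}}\le\cJ+6/s\le C'\cJ .
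$$
This proves the general lower bound.

Finally, take the example (7.1), and put $\tau=\sigma/\beta$ and
$\Lambda=\log\frac{v^2+\tau^2}{B^2}$. Now $\Lambda$ depends only on
$\beta$, and $B^{-6}-(v^2+\tau^2)^{-3}\ge3\Lambda\beta^6B^{-6}$.
By Proposition A.1.1\,$c)$ and Lemma 4.2\,$a)$,
$$
J(X_\sigma)\ge\frac2\Lambda\,\big(D(X_\sigma)-D(X_\tau)\big)\ge
\frac{\beta^6d^2v^4}{2B^6}-o(\rho^2)=
\Big(\frac4{27}\,\beta^6\theta^2-o(1)\Big)\rho^2 .
$$
It remains to let $\beta,\theta\to1$. \qed


\section{{\bf Appendix I: Information distances under Gaussian noise}}

We use the following classical facts about random variables with finite
variance, cf. [D-C-T], [Ba]. For independent $U,V$, the entropy power
inequality and Stam's inequality state that
$$
e^{2h(U+V)}\ge e^{2h(U)}+e^{2h(V)},\qquad
\frac1{I(U+V)}\ge\frac1{I(U)}+\frac1{I(V)}.
$$
The isoperimetric inequality for entropies is $e^{2h(U)}I(U)\ge2\pi e$.
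De Bruijn's identity is
$\frac d{dt}h(W+\sqrt tZ)=\frac12I(W+\sqrt tZ)$ for $t>0$.

\begin{stm}{Proposition A.1.1}
Let $\Var(W)=v^2$ and $0<\sigma<\tau$.

$a)$ Adding an independent normal summand does not increase $D$ or $J$.
One always has $2D\le e^{2D}-1\le J$, and $J(W_\sigma)\le v^2/\sigma^2$.

$b)$ $D(W_\sigma)\le D(W_\tau)+\log(\tau/\sigma)$.

$c)$ With $\Lambda=\log\frac{v^2+\tau^2}{v^2+\sigma^2}$, we have
$$
\Lambda J(W_\tau)\le2\,\big(D(W_\sigma)-D(W_\tau)\big)\le\Lambda J(W_\sigma).
$$
In particular, $J(W_\tau)\le2\tau^{-2}(v^2+\tau^2)\,D(W)$ if $W$ has
a density.
\end{stm}

{\bf Proof.} Part $a)$ follows from the three inequalities above, with
$V$ normal. De Bruijn's identity may be written as
$$
D(W_\sigma)-D(W_\tau)=
\int_{\sigma^2}^{\tau^2}\frac{J(W+\sqrt tZ)}{2(v^2+t)}\,dt .
$$
By $a)$, the numerator is non-increasing in $t$ and does not exceed
$v^2/t$. This gives $b)$ and $c)$. For the last assertion, use
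$D(W_\sigma)\le D(W)$ and $\Lambda\ge(\tau^2-\sigma^2)/(v^2+\tau^2)$,
and let $\sigma\to0$. \qed


\section{{\bf Appendix II: Expansion of the entropic distance}}

One twelfth of the squared skewness is known to be the leading term in
the entropic central limit theorem [B-C-G2]. We need a version of this
fact which uses only two moments and the characteristic function.
Below, $H_k$ are the Hermite polynomials with leading coefficient 1,
and the constants may depend on a parameter $A\ge1$.

\begin{stm}{Proposition A.2.1}
Let $W$ have mean zero, variance one and density $p$. Let
$Q=\sum_{k=3}^6c_kH_k$ with real coefficients $|c_k|\le\alpha\le A$.
If $\|p-(1+Q)\varphi\|_2\le\delta$, where $0<\delta\le A$, then
$$
\Big|D(W)-\frac12\sum_{k=3}^6k!\,c_k^2\Big|\le C\,(\alpha^3+\delta^{9/10}).
$$
\end{stm}

{\bf Proof.} Put $r=p-(1+Q)\varphi$ and $g=p/\varphi-1=Q+r/\varphi$. Then
$$
D(W)=\int\psi(g)\,\varphi\,dx,\qquad \psi(g)=(1+g)\log(1+g)-g\ge0 .
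$$
Define $M>0$ by $e^{M^2/2}=2+1/\delta$. Call a quantity negligible if it
is bounded by $\delta$ times a fixed polynomial in $M$. Such quantities
are $O(\delta^{9/10})$. They include the integrals of a polynomial times
$\varphi$ over $|x|>M$, and of a polynomial times $|r|$ over $|x|\le M$.

On the set $|x|>M$ we use $\psi(g)\varphi\le p^2+x^2p/2+\varphi$. The
integral of $p^2$ over this set is negligible, since
$p^2\le2(1+Q)^2\varphi^2+2r^2$. As $\int x^2r\,dx=0$, the same is true for
$$
\int_{|x|>M}x^2p\,dx=\int_{|x|>M}x^2(1+Q)\varphi\,dx-\int_{|x|\le M}x^2r\,dx .
$$

On the set $|x|\le M$ we use
$|\psi(g)-g^2/2|\le\frac12\min\{|g|^3,g^2\}$. This follows from the Taylor
series for $|g|\le1$, and from $0\le\psi(g)\le g^2/2$ for $g>1$. Since
$|g|\le2\max\{|Q|,|r|/\varphi\}$, we get
$$
\big|\psi(g)-Q^2/2\big|\,\varphi\le4|Q|^3\varphi+|Qr|+3r^2/\varphi .
$$
The first term has integral at most $C\alpha^3$. The integrals of the
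other two over $[-M,M]$ are negligible. Finally,
$\int Q^2\varphi\,dx=\sum k!\,c_k^2$, and the part of this integral over
$|x|>M$ is negligible. \qed

\begin{stm}{Proposition A.2.2}
Let $W$ have mean zero, variance $v^2$ and characteristic function $f$.
Let $\sigma,T>0$, $\sigma T\ge1$ and $B^2=v^2+\sigma^2$. Suppose that $K$
is analytic on the disk $|z|\le T$, is real on the real axis, and satisfies
$$
K(0)=K'(0)=0,\qquad K''(0)=v^2,\qquad |K''|\le AB^2 .
$$
If $|f(t)-e^{K(it)}|\le(BT)^{-4}$ for $-T\le t\le T$, then
$$
\Big|D(W_\sigma)-\frac{K'''(0)^2}{12B^6}\Big|\le
C\,\Big((BT)^{-5/2}+e^{-c\sigma^2T^2}\Big).
$$
\end{stm}

{\bf Proof.} By rescaling, we may assume that $B=1$, and then $T\ge1$.
Cauchy's inequality gives $|K^{(k)}(0)|\le A\,(k-2)!\,T^{2-k}$. Hence
$E(t)=K(it)+v^2t^2/2$ satisfies
$$
|E(t)|\le A|t|^3/T\le t^2/8\qquad\text{for}\quad|t|\le T_0=T/(8A).
$$
Put $c_3=K'''(0)/6$, $c_4=K^{(4)}(0)/24$, $c_5=0$, $c_6=c_3^2/2$, and
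$P(t)=1+\sum c_k(it)^k$. Then $P(t)e^{-t^2/2}$ is the Fourier transform of
$(1+Q)\varphi$, where $Q=\sum c_kH_k$. Expanding $e^E$ up to the second
order, we find
$$
|e^{E(t)}-P(t)|\le CT^{-3}\,(|t|^5+|t|^9)\,e^{t^2/8},\qquad|t|\le T_0 .
$$
Therefore, the $L^2$-norm of $f(t)e^{-\sigma^2t^2/2}-P(t)e^{-t^2/2}$ over
$[-T_0,T_0]$ is at most $CT^{-3}$. The same bound holds for the norm of
$P(t)e^{-t^2/2}$ over the complement of this interval.

For large frequencies we use a device which goes back to Wiener.
The function $g(t)=|f(t)|^2e^{-\sigma^2t^2/2}$ is a non-negative
characteristic function, and $g(t)\le2e^{-t^2/4}+2T^{-8}$ on $[-T_0,T_0]$.
The function $w(t)=(1-|t|/T_0)^+$ has a non-negative Fourier transform.
So, for every real $t_0$,
$$
\frac12\int_{|t-t_0|\le T_0/2}g(t)\,dt\le\int g(t)\,w(t-t_0)\,dt
\le\int g(t)\,w(t)\,dt\le C .
$$
Summing over intervals of length $T_0$, and using $\sigma T_0\ge1/(8A)$,
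we obtain
$$
\int_{|t|>T_0}|f(t)|^2e^{-\sigma^2t^2}\,dt\le
C\sum_{j\ge1}e^{-j^2\sigma^2T_0^2/2}\le C'e^{-\sigma^2T_0^2/2}.
$$
By Plancherel's theorem, Proposition A.2.1 applies to $W_\sigma$ with
$\alpha=C/T$ and $\delta=C(T^{-3}+e^{-c\sigma^2T^2})$, and with a larger
value of $A$. It remains to note that
$\frac12\sum k!\,c_k^2=\frac1{12}K'''(0)^2+O(T^{-4})$. \qed


\end{document}
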